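# Universal limit shapes for permutations with a prescribed number of records

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the permuton limit of a uniform permutation of size $n$ with $r\sim\rho n$ records, where records are left-to-right or right-to-left minima or maxima. We count these permutations up to a factor $1+o(1)$. This answers a question of Borga, Duchi and Slivken. The limit theorem holds for records defined by arbitrary patterns, at any set of corners. For one corner, the limit is the record-biased permuton of Bouvel, Nicaud and Pivoteau, whatever the pattern. The simplest case of this statement is a conjecture of Borga. We also prove that uniform permutations avoiding $\alpha\oplus1\oplus\beta$ converge to the anti-diagonal, for all nonempty $\alpha,\beta$.

## 1. Introduction

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. Write $\mu_\sigma$ for the permuton of a permutation $\sigma$, and $d$ for the uniform distance between distribution functions. We say that $\sigma_n$ *converges exponentially* to $\mu$ if, for every $\varepsilon>0$, there is $c>0$ with $\mathbb P(d(\mu_{\sigma_n},\mu)>\varepsilon)\le e^{-cn}$ for large $n$. The symbols $\oplus,\ominus$ denote direct and skew sums, and $I_k=12\cdots k$, $J_k=k\cdots21$.

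### Previous results

**One kind of record.** Bouvel, Nicaud and Pivoteau [BNP] found the limit of permutations weighted by $(wn)^{\#\text{left-to-right maxima}}$. Put $\rho=w\log(1+1/w)\in(0,1)$. After a vertical reflection, their limit is the permuton $\nu_\rho$ consisting of

- density $1/(1+w)$ on the region $(x+w)(y+w)>w(1+w)$, and
- mass $w\,dx/(x+w)$ on the arc $(x+w)(y+w)=w(1+w)$.

Borga [Bor, Conjecture 5.2.6] conjectured that $\nu_\rho$ is the limit of uniform permutations with exactly $r\sim\rho n$ left-to-right minima. This is left open in [BNP].

**All four kinds.** An entry is *external* if it is a left-to-right or right-to-left minimum or maximum, and *internal* otherwise. For uniform permutations with $k$ internal entries, called almost square permutations, the limit is known for $k=0$ [BS] and for $k=o(n)$ [BDS]. Their number is known up to $1+o(1)$ for $k=o(\sqrt n)$ [BDS]. The first open question of [BDS] asks for the limit when $k$ is comparable to, or larger than, the number of external entries. See also [Bor, Conjecture 5.1.4].

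**Pattern avoidance.** Finding the limit of a uniform element of $\mathrm{Av}_n(\pi)$ is Problem 3.1 of [GHKP]. A conjecture discussed in [HS] predicts the anti-diagonal whenever $\pi$ is a nontrivial direct sum. Extending the monotone case [MP], Hohmeier and Slivken [HS] proved it for $\pi=J_a\oplus I_b\oplus J_c$. For patterns of length three there are also large deviation principles [BDFKM].

### New results

**Theorem A (almost square permutations).** Let $r=r_n\ge4$ with $r/n\to\rho\in[0,1)$. Let $\sigma_n$ be uniform among the $A(n,r)$ permutations of size $n$ with exactly $r$ external entries.

1. If $\rho>0$, then $\sigma_n$ converges exponentially to the following permuton: place a half-size copy of $\nu_\rho$, of mass $1/4$, in $[0,\frac12]^2$, and reflect it in the two midlines of the square. If $\rho=0$, the limit is Lebesgue measure.
2. Suppose $\rho>0$. Define $w=w_n$ by $w\log(1+1/w)=r/n$, and put $\xi=\log(1+1/w)$. Then
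$$A(n,r)\sim\frac{n!}{r!}\cdot\frac{4^{r-3}\,\xi^r\,w^4\,(1+w)^{n-3}}{\sqrt{1+w-1/\xi}}.$$

With [BS, BDS], this gives the whole transition from square permutations to uniform permutations.

**Theorem B (universality).** Fix any nonempty pattern $\tau$, and let $r_n/n\to\rho\in(0,1)$. Consider the permutations of size $n$ in which exactly $r_n$ entries are not the last entry of an occurrence of $\tau\oplus1$. A uniform such permutation converges exponentially to $\nu_\rho$. In particular, the limit does not depend on $\tau$.

The case $\tau=1$ is Borga's Conjecture 5.2.6. The theorem also covers $\tau\oplus1=1324$, although the growth rate of $\mathrm{Av}(1324)$ is unknown.

**Theorem C (pattern avoidance).** Let $\alpha,\beta$ be nonempty permutations and $k\ge2$. If $\pi$ is $\alpha\oplus1\oplus\beta$, $J_k\oplus\beta$ or $\alpha\oplus J_k$, then a uniform element of $\mathrm{Av}_n(\pi)$ converges exponentially to the anti-diagonal permuton.

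This covers at least $(\ell-2)!$ patterns of each length $\ell\ge3$, compared with $O(\ell^2)$ in [HS]. It does not prove the whole conjecture: for example, $1324$ and $1342$ are not covered.

Theorems A(1) and B are cases of Theorem 2 below, proved in Sections 3 and 4. Its key ingredient is identity (5), which bounds the weight of every possible record region in terms of its width and height alone. Sections 5 and 6 prove Theorems A(2) and C.

Two ideas are borrowed. Encoding a coloured permutation by the rows, columns and pattern of each colour is standard in the study of merges (see [APV]). The functional $\int\sqrt{|dx\,dy|}$ appears in the work of Deuschel and Zeitouni on records [DZ].

## 2. The general theorem

At each corner $i$ of the square we use *local coordinates* $(x,y)$, the horizontal and vertical distances from that corner. The *$i$-quadrant* of a point is the set of points with both local coordinates strictly smaller. Patterns attached to corner $i$ are read in these coordinates.

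Fix a nonempty set $\mathcal I$ of corners and, for each $i\in\mathcal I$, a nonempty set $T_i$ of nonempty patterns. An entry is an *$i$-record* if the entries in its $i$-quadrant avoid every pattern in $T_i$. It is a *record* if it is an $i$-record for some $i\in\mathcal I$. Let $\mathrm{rec}(\sigma)$ be the number of records. Classical records correspond to $T_i=\{1\}$.

Any set of $i$-records has its pattern in the class
$$\mathcal C_i=\mathrm{Av}(\tau\oplus1:\tau\in T_i).$$
This class is closed under $\ominus$, so its counting sequence $c_i(m)$ is supermultiplicative. It grows at most exponentially by the Marcus–Tardos theorem [MT]. By Fekete's lemma there is $\gamma_i\in[1,\infty)$ with
$$\gamma_i^m e^{-o(m)}\le c_i(m)\le\gamma_i^m.\tag{1}$$
Fix a shortest $\tau_i\in T_i$, and note that $\tau_i\in\mathcal C_i$.

### Arcs

Fix $\kappa>0$ and put $\kappa_i=\kappa\gamma_i$. For $a,b>0$, define $v,w,w'>0$ by
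$$ab=\frac{\kappa_iv^2}{1+v},\qquad w=\frac av,\qquad w'=\frac bv.$$
The arc $(x+w)(y+w')=\kappa_i$ joins $(0,b)$ to $(a,0)$ in local coordinates. Its *cap* is the closed region between it and the corner. Give the arc the measure
$$d\eta=\frac{\kappa_i\,dx}{x+w}=(x+w)\,|dy|=\sqrt{\kappa_i|dx\,dy|}.\tag{2}$$
Its mass is $m=\kappa_i\log(1+v)$, and the cap has area $m-wb$. Define $G_i(0)=0$ and
$$G_i(ab)=\kappa_i\Big(\log(1+v)+\frac v{1+v}\Big)=m+wb=2m-|\mathrm{cap}|.$$
The function $t\mapsto G_i(t^2)$ has derivative $2\sqrt{\kappa_i/(1+v)}$. It is therefore strictly increasing and strictly concave.

### The limit shape

A *frame* is a family $(a_i,b_i)_{i\in\mathcal I}$ in $[0,1]^2$ such that $a_i+a_j\le1$ when distinct corners $i,j$ share a horizontal side, and $b_i+b_j\le1$ when they share a vertical side. Put
$$\Phi(a,b)=\sum_iG_i(a_ib_i),$$
and let $\Phi^*$ be its maximum over frames.

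**Lemma 1.** All maximizing frames have the same products $a_ib_i$. They have the same pair $(a_i,b_i)$ whenever this product is positive.

*Proof.* Frames form a convex set. At the midpoint of two maximizers, $\sqrt{a_ib_i}$ is at least the average of its two values, by Cauchy–Schwarz. Strict concavity forces these two values to agree. Strict monotonicity forces equality in Cauchy–Schwarz. Two proportional pairs with the same positive product are equal. ∎

Call $i$ *live* if this product is positive. A live corner has a well-defined arc, cap and measure $\eta_i$, of mass $m_i$. For the other corners put $\eta_i=0$ and $m_i=0$.

The caps have disjoint interiors: adjacent caps are separated by the frame condition, and opposite caps by a diagonal of the square. Let $\Omega$ be the complement of their union. It contains a neighbourhood of the centre. Define
$$N=|\Omega|+\sum m_i,\qquad \mu_\kappa=\frac{\mathrm{Leb}|_\Omega+\sum\eta_i}{N},\qquad \rho(\kappa)=\frac{\sum m_i}N,\qquad\lambda(\kappa)=\frac\kappa N.$$
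Then
$$1+\Phi^*=|\Omega|+2\sum m_i=N(1+\rho(\kappa)).\tag{3}$$

By Lemma 1 and compactness, $\rho$ and $\lambda$ are continuous in $\kappa$. We have $|\mathrm{cap}_i|\le m_i\le\sqrt{\kappa_i}$, by (2) and Cauchy–Schwarz. Also $2\sum m_j\ge\Phi^*\ge G_i(1)\to\infty$ as $\kappa\to\infty$. Hence $\rho$ takes every value in $(0,1)$, and $\lambda$ takes every value in $(0,\infty)$.

**Theorem 2.** For every $\kappa>0$, the measure $\mu_\kappa$ is a permuton.

**(a)** If $r_n/n\to\rho(\kappa)$, a uniform permutation of size $n$ with $r_n$ records converges exponentially to $\mu_\kappa$. The number of such permutations is
$$n!\,N^n\Big(\frac e{\lambda(\kappa)n}\Big)^{r_n}e^{o(n)}.$$

**(b)** A permutation drawn with weight $(\lambda(\kappa)n)^{\mathrm{rec}(\sigma)}$ converges exponentially to $\mu_\kappa$.

**(c)** If $\sum_i|\tau_i|\le r_n=o(n)$, a uniform permutation with $r_n$ records converges exponentially to Lebesgue measure.

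The arcs of $\mu_\kappa$ determine $\kappa$. So (a) and (b) imply that $\rho$ and $\lambda$ are injective, hence increasing.

**Deduction of Theorem B.** Take only the south-west corner. Then $a=b=1$, $w=w'$, $\kappa_i=w(1+w)$ and $N=1+w$. Thus $\rho(\kappa)=w\log(1+1/w)$ and $\mu_\kappa=\nu_{\rho(\kappa)}$, whatever the value of $\gamma_i$.

**Deduction of Theorem A(1).** Take all four corners with $T_i=\{1\}$, so that $\gamma_i=1$. Every frame satisfies $\sum\sqrt{a_ib_i}\le\frac12\sum(a_i+b_i)\le2$. By concavity, $a_i=b_i=\frac12$ is optimal. Each quarter of the square is then a half-size copy of the one-corner shape with parameter $4\kappa$. The case $\rho=0$ is part (c).

**A phase transition.** Suppose $\gamma_{SW}=\gamma_{NE}=q\gamma_{SE}=q\gamma_{NW}$ with $q>1$. By symmetry and concavity, some optimal frame has squares of side $t$ at SE and NW, and of side $1-t$ at the other corners. The derivative of $\Phi$ at $t=0$ is nonpositive exactly when the SW arc for $a=b=1$ has $1+v\le q$. Evaluating $\rho$ at $1+v=q$ shows that the limit has four arcs for $\rho<2q\log q/(q^2-1)$, and only two otherwise.

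## 3. The upper bound

Generate a uniform permutation from $n$ independent uniform points in the square. Fix $\kappa$, put $s=n/N$ and $\theta=\kappa s=\lambda(\kappa)n$, and define the measure
$$W(E)=\frac{s^n}{n!}\,\mathbb E\big[\theta^{\mathrm{rec}}\mathbf 1_E\big].$$

### Separating the corners

The horizontal and vertical lines through the sample points cut the square into cells. Let $D_i$ be the union of the closed cells whose interior points have no occurrence of a pattern of $T_i$ in their $i$-quadrant. This is a Young diagram at corner $i$. A sample point is an $i$-record exactly when it lies in $D_i$.

Choose Young diagrams $E_i\subseteq D_i$ with $\bigcup E_i=\bigcup D_i$ and with the smallest total number of cells. We claim that no two of them share a cell.

- If $E_i,E_j$ at opposite corners share a cell, move from it away from corner $i$ to a removable cell of $E_i$. This cell still belongs to $E_j$, contradicting minimality.
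- For adjacent corners, say SW and SE, take the highest row containing a common cell. In this row, the rightmost cell of $E_{SW}$ and the leftmost cell of $E_{SE}$ are both common. If neither were removable from its diagram, the next row would contain a common cell. So one is removable, again a contradiction.

In particular, the widths and heights of the $E_i$ form a frame. Give each record a colour $i$ such that it lies in $E_i$. Give all other points colour $0$. Make all choices by a fixed rule. Points of colour $i\in\mathcal I$ are $i$-records.

### Outlines

Let $M=\lceil\sqrt n\rceil$ and take the regular $M\times M$ grid. Let $F_i$ be the union of the closed grid cell at corner $i$ and all closed grid cells whose interior meets $E_i$. Then $F_i$ is a Young diagram containing $E_i$. Call $F=(F_i)$ the *outline*. There are at most $4^{4M}=e^{o(n)}$ possible outlines.

Delete from $F_i$ the last cell on each diagonal $y-x=\text{constant}$. The remaining set $F_i^-$ lies in $E_i$, and the deleted area is at most $2/M$. Hence all points of colour $0$ lie in $U=[0,1]^2\setminus\bigcup F_i^-$, and
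$$|U|\le1-\sum|F_i|+8/M.\tag{4}$$

In this section, $a_i,b_i>0$ denote the width and height of $F_i$. They are within $1/M$ of a frame, so $\Phi(a,b)\le\Phi^*+o(1)$, uniformly over outlines. Write
$$F_i=\{0\le y\le b_i,\ 0\le x\le g_i(y)\}$$
with $g_i$ nonincreasing. Let $w_i$ be the arc parameter $w$ for $(a_i,b_i)$. Define
$$p_i(x)=\frac{\kappa_i}{w_i+x}\mathbf 1_{x\le a_i},\qquad q_i(y)=(w_i+g_i(y))\mathbf 1_{y\le b_i}.$$
Whatever the shape of $F_i$,
$$p_i(x)q_i(y)\ge\kappa_i\ \text{ on }F_i,\qquad \int p_i+\int q_i=G_i(a_ib_i)+|F_i|.\tag{5}$$
Define the total slack
$$\Delta=\sum_{i\in\mathcal I}\ \sum_{(x,y)\text{ of colour }i}\log\frac{p_i(x)q_i(y)}{\kappa_i}.$$
Each summand is nonnegative.

Let $L_i$ be $1/s$ times the counting measure of the points of colour $i$. Metrize weak convergence by $\sum_j2^{-j}\min(1,|\nu(f_j)-\nu'(f_j)|)$, where $(f_j)$ is dense in the continuous functions. A configuration is *$\delta$-good* if:

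- **(G1)** $\Phi(a,b)\ge\Phi^*-\delta$;
- **(G2)** $\Delta\le\delta s$;
- **(G3)** $L_0$ is within $\delta$ of $\mathrm{Leb}|_U$, and for each $i\in\mathcal I$ the marginals of $L_i$ are within $\delta$ of $p_i\,dx$ and $q_i\,dy$.

**Lemma 3.** The total mass of $W$ is at most $e^{s(1+\Phi^*)+o(n)}$. For each $\delta>0$ there is $c>0$ such that, for large $n$,
$$W(\text{not }\delta\text{-good})\le e^{s(1+\Phi^*)-cn}.$$

*Proof.* Fix a possible outline $F$. If there are $n_i$ points of colour $i$, then
$$s^n\theta^{\mathrm{rec}}e^\Delta=s^{n_0}\prod_{i\in\mathcal I}\Big(\gamma_i^{-n_i}\prod_{\text{colour }i}sp_i(x)\cdot sq_i(y)\Big).$$
The factor $1/n!$ in $W$ turns integration over labelled points into integration over point sets. A coloured point set is determined by its points of colour $0$ and, for each $i$, by the set of abscissae, the set of ordinates and the pattern of colour $i$. By (1), at most $\gamma_i^{n_i}$ patterns are possible. This cancels the factor $\gamma_i^{-n_i}$.

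Let $B$ be an event depending only on the colour-$0$ set and these coordinate sets. Summing over all $n_0,n_i$ gives
$$\int_{\{\text{outline}=F\}\cap B}e^\Delta\,dW\le\exp\Big(s|U|+s\sum_i\Big(\int p_i+\int q_i\Big)\Big)\,\mathbb P_F(B).$$
Here, under $\mathbb P_F$, the sets are independent Poisson processes with intensities $s\mathbf 1_U$, $sp_i$ and $sq_i$. By (4) and (5), the exponential is at most $\exp(s(1+\Phi(a,b)+8/M))$.

Summing over outlines gives the first claim. Failure of (G1) or (G2) costs a further factor $e^{-\delta s}$. Failure of (G3) has $\mathbb P_F$-probability at most $e^{-c's}$ for large $s$, by Chernoff's bound for finitely many test functions. This bound is uniform in $F$, because $|U|$, $\int p_i$ and $\int q_i$ are uniformly bounded. ∎

**Lemma 4.** Along any sequence of $\delta_n$-good configurations with $n\to\infty$ and $\delta_n\to0$, we have $L_0\to\mathrm{Leb}|_\Omega$ and $L_i\to\eta_i$ weakly.

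*Proof.* It suffices to identify subsequential limits. Extend each $g_i$ by zero. By compactness and Helly's theorem, we may assume that the $a_i,b_i,L_i$ converge, and that each $g_i$ converges at the continuity points of its limit. By (G1), the limit of $(a,b)$ is a maximizing frame.

If $i$ is not live, then $|F_i|\le a_ib_i\to0$ and $\int p_i\le G_i(a_ib_i)\to0$. So $L_i\to0$.

Let $i$ be live, and call the limits $a,b,w,g,\eta$. By (G3), the marginals of $\eta$ are
$$\frac{\kappa_i\,dx}{w+x}\ \text{ on }[0,a],\qquad (w+g(y))\,dy\ \text{ on }[0,b].$$
On $F_i$ we have
$$\log\frac{p_i(x)q_i(y)}{\kappa_i}=\log\frac{w_i+g_i(y)}{w_i+x}\ge\frac{|g_i(y)-x|}{w_i+1}.$$
So (G2) gives $\int|g_i(y)-x|\,dL_i\to0$. By monotonicity, $g_i(y_n)\to g(y)$ whenever $y_n$ tends to a continuity point $y\in(0,1)$ of $g$. The second marginal of $\eta$ has no atoms, so we may pass to the limit. Thus $x=g(y)$ holds $\eta$-almost everywhere.

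For continuous $f$, integrate $f(x)/(w+x)$ against $\eta$, using each marginal in turn:
$$\int_0^bf(g(y))\,dy=\int_0^af(x)\frac{\kappa_i\,dx}{(w+x)^2}.$$
The function $y\mapsto\kappa_i/(y+w')-w$ satisfies the same identity. Two nonincreasing functions with the same distribution agree almost everywhere. Hence $g$ describes the optimal arc, and $\eta=\eta_i$ by (2).

Finally, $\mathbf 1_U\to\mathbf 1_\Omega$ in $L^1$, so (G3) gives the limit of $L_0$. ∎

## 4. The lower bound and the proof of Theorem 2

**Lemma 5.** If $r_n/n\to\rho(\kappa)$, then $W(\mathrm{rec}=r_n)\ge e^{s(1+\Phi^*)-o(n)}$.

*Proof.* Fix $h\in(0,\frac12)$ and a large integer $K$. For each live corner $i$, cut the arc into $K$ pieces of mass $m_i/K$. Take their open bounding rectangles and multiply local coordinates by $1-h$. Call the results the *$i$-boxes*. By (2) and Cauchy–Schwarz, each $i$-box $B$ satisfies
$$\kappa_i|B|\ge(1-h)^2(m_i/K)^2.\tag{6}$$
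For each other $i\in\mathcal I$, use the single box $(0,1/K)^2$.

Let $H_i$ be the union of the $i$-quadrants of all points in $i$-boxes. It contains those boxes. As $K\to\infty$, it lies in arbitrarily small neighbourhoods of the shrunken cap, or of the corner itself if $i$ is not live. These compact sets are pairwise disjoint. So the $H_i$ are disjoint for large $K$.

Let $\Omega'$ be the set of points whose $i$-quadrant contains a whole $i$-box, for every $i\in\mathcal I$. The $i$-quadrant of a point in an $i$-box meets no other $i$-box and does not contain its own box. Hence $\Omega'$ is disjoint from every $H_i$. Each point of $\Omega\cap(0,1)^2$ belongs to $\Omega'$ for large $K$. By Fatou's lemma, $\liminf_K|\Omega'|\ge|\Omega|$.

Now consider the following configurations.

- The box of each non-live corner $i$ contains exactly the pattern $\tau_i$.
- Each box of a live corner $i$ contains $sm_i/K+o(n)$ points, with a pattern in $\tau_i\ominus\mathcal C_i\subseteq\mathcal C_i$. These numbers are fixed so that all boxes together contain exactly $r_n$ points.
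- The remaining $n_0=s|\Omega|+o(n)$ points lie in $\Omega'$.

A point in an $i$-box has only points of its own box in its $i$-quadrant, so it is a record. A point in $\Omega'$ has a copy of $\tau_i$ in its $i$-quadrant for every $i$, so it is not a record. Thus $\mathrm{rec}=r_n$.

The $W$-mass of these configurations factorizes. The set $\Omega'$ contributes $(s|\Omega'|)^{n_0}/n_0!$. Non-live boxes contribute $e^{o(n)}$. A live box with $k$ points contributes
$$\frac{(\kappa s^2|B|)^k\,c_i(k-|\tau_i|)}{k!^2}\ge\big((1-h)e\big)^{2k}e^{-o(n)},$$
by (1), (6) and Stirling's formula. Therefore
$$\liminf_n\frac1s\log W(\mathrm{rec}=r_n)\ge|\Omega|\Big(1+\log\frac{|\Omega'|}{|\Omega|}\Big)+2\big(1+\log(1-h)\big)\sum m_i.$$
Let $K\to\infty$, then $h\to0$, and use (3). ∎

*Proof of Theorem 2(a) and (b).* The two laws are obtained by normalizing $W$, restricted to $\{\mathrm{rec}=r_n\}$ in case (a). By Lemmas 3 and 5, under either law the configuration is $\delta$-good except with exponentially small probability.

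Let $L$ be the empirical probability measure of the sample. The distribution function of $\mu_\kappa$ is continuous. So Lemma 4 shows that $\mathbb P(d(L,\mu_\kappa)>\varepsilon)$ is exponentially small for every $\varepsilon>0$.

The order statistics of the two coordinates are independent of the permutation. They therefore remain uniform order statistics under both laws, and $\mu_\kappa$ has uniform marginals. If $d(L,\mu_\kappa)\le\varepsilon$, the $j$th order statistic of each coordinate is within $\varepsilon$ of $j/n$. This gives $d(\mu_\sigma,\mu_\kappa)\le3\varepsilon+4/n$, proving exponential convergence.

For the count, use
$$\mathbb P(\mathrm{rec}=r_n)=n!\,s^{-n}\theta^{-r_n}e^{s(1+\Phi^*)+o(n)},\tag{7}$$
together with (3) and Stirling's formula. ∎

*Proof of Theorem 2(c).* Write $r=r_n$. Put $\tau_i$ in the square of side $h$ at corner $i$, for each $i\in\mathcal I$. At one corner, skew-sum it with a decreasing sequence to bring the total to $r$ points. Put all other points in $[h,1-h]^2$. This gives exactly $r$ records, so
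$$\mathbb P(\mathrm{rec}=r)\ge h^{2r}(1-2h)^{2n}/r!.$$
Since $h>0$ is arbitrarily small, this probability is at least $e^{-o(n)}/r!$.

By (1), the $r$ records have at most $(16\max\gamma_i)^r$ possible patterns: specify the colours of their rows and columns, and the pattern of each colour. Take a union bound over their labels. If $d(L,\mathrm{Leb})>\varepsilon$ and $n$ is large, the other $n-r$ points have discrepancy at least $\varepsilon/2$. This has probability at most $e^{-cn}$, independently of the $r$ chosen points. Thus
$$\mathbb P(\mathrm{rec}=r,\ d(L,\mathrm{Leb})>\varepsilon)\le\binom nr\frac{(16\max\gamma_i)^r}{r!}e^{-cn}=\frac{e^{-cn+o(n)}}{r!}.$$
Divide the two estimates, and pass from $L$ to $\mu_\sigma$ as before. ∎

## 5. Sharp enumeration: proof of Theorem A(2)

Take four classical corners, numbered cyclically, and choose $\kappa$ with $\rho(\kappa)=\rho$. Write $G=G_i$, so that $\Phi^*=4G(\frac14)$. Put $n'=n-4$, $r'=r-4$ and $k=n-r$.

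**Step 1: localization.** The leftmost, lowest, rightmost and highest sample points are distinct with probability $1-o(1)$. Condition on this and rescale the bounding box to the unit square. The extreme points are then independent and uniform on their sides. The other $n'$ points are independent and uniform in the square.

Let the extreme point between corners $i$ and $i+1$ be at distance $\frac12+u_i$ from corner $i$. The two extreme points next to corner $i$ span a rectangle $R_i$ at that corner, of area
$$S_i=(\tfrac12+u_i)(\tfrac12-u_{i-1}).$$
The non-extreme $i$-records are exactly the $i$-records of the sample inside $R_i$. They form a *chain*, meaning a finite set that is decreasing in local coordinates.

Fix a small $\varepsilon>0$. Call a chain *regular* if it has a point in $(0,\frac12-\varepsilon)^2$.

Given $\mathrm{rec}=r$, Lemmas 3–5 show that $L_i\to\eta_i$ in probability. So there are both SW-records and SE-records near $(\frac12,0)$. The lowest point lies horizontally between them, and hence tends to $(\frac12,0)$. The same argument applies on each side. Also, each arc meets its corner square $(0,\frac12-\varepsilon)^2$. Thus, with conditional probability $1-o(1)$, the extreme points are distinct, all $|u_i|\le\varepsilon$, and all four chains are regular.

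For a chain in $R_i$, let $V_i$ be the set of points of $R_i$ with no chain point in their $i$-quadrant. The rectangles overlap only within $[\frac12-\varepsilon,\frac12+\varepsilon]^2$, apart from boundaries. For a regular chain, $V_i$ misses that square. So four given regular chains are the record chains exactly when the other $k$ points avoid the essentially disjoint sets $V_i$. Therefore
$$\frac{A(n,r)}{n!}\sim\int_{[-\varepsilon,\varepsilon]^4}Q_{\rm reg}(u)\,du,\qquad Q_{\rm reg}(u)=\frac{n'!}{k!}\int\Big(1-\sum|V_i|\Big)^k.\tag{8}$$
The last integral is over quadruples of regular chains with $r'$ points in total. Let $Q(u)$ be the same expression without the regularity condition.

**Step 2: an exact formula for $Q$.** A uniform permutation of size $j$ has generating function $\vartheta(\vartheta+1)\cdots(\vartheta+j-1)/j!$ for its number of left-to-right minima. Compute the corresponding generating function for a Poisson process of intensity $z$ in $R_i$ in two ways. This gives
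$$
\begin{aligned}
\int_{\text{chains }C}(\vartheta z)^{|C|}e^{-z|V_i|}
&=e^{-zS_i}\sum_{j\ge0}\frac{\vartheta(\vartheta+1)\cdots(\vartheta+j-1)}{j!^2}(zS_i)^j\\
&=\oint(1-y)^{-\vartheta}e^{zS_i(1/y-1)}\frac{dy}{2\pi\mathrm iy},
\end{aligned}\tag{9}
$$
on any circle $0<|y|<1$ centred at the origin. Multiply the four identities, multiply by $e^z$, and extract $n'![\vartheta^{r'}z^{n'}]$. With $\phi_i=\arg y_i$, we obtain
$$Q(u)=\frac1{r'!}\int_{[-\pi,\pi]^4}X^{r'}Y^{n'}\frac{d\phi}{(2\pi)^4},\tag{10}$$
where
$$X=-\sum_i\log(1-y_i),\qquad Y=1+\sum_iS_i(1/y_i-1).$$

**Step 3: irregular chains are negligible.** We have $1-\sum|V_i|\ge1-\sum S_i=\sum u_iu_{i-1}\ge-4\varepsilon^2$. Hence, with $s,\theta$ as in Section 3,
$$\frac{s^k}{k!}\Big|1-\sum|V_i|\Big|^k\le e^{s(1+8\varepsilon^2)}\prod_ie^{-s|V_i|}.$$
At $(\vartheta,z)=(\theta,s)$, expression (9) is at most $e^{sG(S_i)}$. To see this, take $|y|=v/(1+v)$, where $v$ is the arc parameter for area $S_i$.

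An irregular chain lies in two rectangles, each of area at most $2\varepsilon$. Irregular chains therefore contribute to (9) at most
$$\Big(\sum_m\frac{(2\varepsilon\kappa s^2)^m}{m!^2}\Big)^2\le e^{4s\sqrt{2\kappa\varepsilon}}.$$
It follows that
$$|Q-Q_{\rm reg}|\le4\,n'!\,s^{-n'}\theta^{-r'}\exp\Big(s\big(1+3G(\tfrac14)+O(\sqrt\varepsilon)\big)\Big).$$
For small $\varepsilon$, this is exponentially smaller than (7). So we may replace $Q_{\rm reg}$ by $Q$ in (8).

**Step 4: the saddle point.** Now let $w,\xi$ be as in Theorem A(2), so that $r/n=w\xi$. Write $y_i=e^{t_i}/(1+w)$ and $d_i=u_i-u_{i-1}$, and put
$$f=\frac rn\log\frac X{4\xi}+\log\frac Y{1+w}.$$
At $t=u=0$ the linear terms cancel, and Taylor expansion gives
$$f=\frac{1+2w}{8w}\sum t_i^2-\frac{1+1/(w\xi)}{32}\Big(\sum t_i\Big)^2-\frac12\sum t_id_i-\frac w{1+w}\sum u_iu_{i-1}+O(|t|^3+|u|^3).$$
Choose the circles in (10) so that $t_i=2wd_i/(1+2w)+\mathrm i\phi_i$. Since $\sum d_i=0$, the mixed terms cancel. The quadratic part becomes $-\frac12\phi^{\mathsf T}P\phi-\frac12u^{\mathsf T}P'u$, where $P,P'$ are real symmetric circulant matrices with eigenvalues
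$$P:\quad\frac{1+2w}{4w}\ \text{(three times)},\qquad\frac{1+w-1/\xi}{4w};$$
$$P':\quad\frac{2w}{1+w},\qquad\frac{2w}{1+2w}\ \text{(twice)},\qquad\frac{2w}{(1+w)(1+2w)}.$$
All are positive, because $\xi>1/(1+w)$. Their product is
$$\det P\,\det P'=\frac{1+w-1/\xi}{16(1+w)^2}.$$

At $u=0$ we have $Y=\frac14\sum1/y_i$, so $|Y|\le1+w$. Also $|X|<4\xi$ unless $\phi=0$, since all nonconstant Taylor coefficients of $-\log(1-y)$ are positive. By compactness, for small $\varepsilon$, the part of the integral outside a fixed small neighbourhood of $\phi=0$ is exponentially negligible. Inside it, $\mathrm{Re}f\le-c(|u|^2+|\phi|^2)$. These estimates are uniform for $r/n$ near $\rho$.

Rescale $(u,\phi)$ by $n^{-1/2}$ and apply dominated convergence:
$$\frac{A(n,r)}{n!}\sim\frac{(4\xi)^{r-4}(1+w)^{n-4}}{(r-4)!\,n^4}\cdot\frac{4(1+w)}{\sqrt{1+w-1/\xi}}.$$
Since $r!/(r-4)!\sim(nw\xi)^4$, this is the stated formula. ∎

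## 6. Pattern avoidance: proof of Theorem C

We use two published results.

- **Bóna** [Bón, Theorem 4.2], reproved in [APV]. If $\mathrm{Av}(\alpha\oplus1)$ and $\mathrm{Av}(1\oplus\beta)$ have growth rates $\gamma_1$ and $\gamma_2$, then $|\mathrm{Av}_n(\alpha\oplus1\oplus\beta)|=\Gamma^ne^{o(n)}$, where $\Gamma=(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2$.
- **Backelin, West and Xin** [BWX]. Every Young diagram has equally many transversals avoiding $I_k$ and avoiding $J_k$. Here a transversal has one entry in each row and column, and an occurrence counts only if its bounding rectangle lies in the diagram.

**The pattern $\alpha\oplus1\oplus\beta$.** Colour an entry red if there is a copy of $\beta$ strictly north-east of it, and blue otherwise. The red entries avoid $\alpha\oplus1$ and the blue entries avoid $1\oplus\beta$. No blue entry is south-west of a red one.

Read the colours along the columns and along the rows to get two words. The permutation is determined by these words and by its red and blue patterns. Put $p=\sqrt{\gamma_1/\Gamma}\in(0,1)$. By (1), the number of permutations with a given pair of words, each having $m$ red letters, is at most
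$$\gamma_1^m\gamma_2^{n-m}=\Gamma^n\big(p^m(1-p)^{n-m}\big)^2.$$
By Bóna's theorem, the law of the two words is therefore at most $e^{o(n)}$ times the law of two independent Bernoulli$(p)$ words.

Fix $\delta>0$. By Hoeffding's inequality, except with exponentially small probability, both words are *balanced*: every interval of length $\ell$ contains between $p\ell-\delta n$ and $p\ell+\delta n$ red letters.

Assume balance, and let $(i,j)$ be a red entry. All blue entries in columns before $i$ lie in rows above $j$. So
$$(1-p)(i-1)-\delta n\le(1-p)(n-j)+\delta n,$$
that is, $i+j-n-1\le2\delta n/(1-p)$. Balance and summation by parts also give
$$\sum_{\rm red}(i+j-n-1)=O(\delta n^2).$$
Together these imply $\sum_{\rm red}|i+j-n-1|=O(\delta n^2)$. The symmetric argument applies to the blue entries. Hence
$$\int|x+y-1|\,d\mu_\sigma=O(\delta+1/n).$$
The space of permutons is compact, and only the anti-diagonal permuton makes this integral zero. Since $\delta$ is arbitrary, exponential convergence follows.

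**The pattern $J_k\oplus\beta$.** Use the same colouring rule. Let $D$ be the Young diagram of cells of the $n\times n$ array that have a copy of $\beta$ strictly to their north-east. The red entries are those in $D$.

Every cell of $D$ has an entirely blue copy of $\beta$ to its north-east. Indeed, if a copy contains a red entry, pass to a copy north-east of that entry; this process terminates. Consequently, rearranging the red entries within $D$, on the same rows and columns, cannot shrink $D$. It cannot enlarge $D$ either, because every cell south-west of a rearranged entry is already in $D$.

The resulting permutation avoids $\tau\oplus\beta$ exactly when the red entries form a $\tau$-avoiding transversal of $D$ restricted to the red rows and columns. By [BWX], the pair of colour words therefore has the same law in $\mathrm{Av}_n(J_k\oplus\beta)$ as in $\mathrm{Av}_n(I_{k-1}\oplus1\oplus\beta)$. So the words are balanced except with exponentially small probability. The deterministic argument above used only balance and the absence of a blue entry south-west of a red one, so it applies unchanged.

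The case $\alpha\oplus J_k$ follows by rotating through $180^\circ$. ∎
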